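\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\newcommand{\BA}{{\mathbb A}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\ov}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
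\numberwithin{equation}{section}

\begin{document}
\title{Transversal slices and codimension two singularities for
extended Dynkin quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zwara proved that, along an orbit of codimension two, an orbit closure of
representations of an extended Dynkin quiver has the singularity of a
Kleinian surface of type $\BA_r$ or of a cone over a rational normal
curve. We give a short self-contained proof by computing a transversal
slice. The cones come from Kronecker's normal form of a matrix pencil, and
the Kleinian equation comes from an action of the multiplicative group.
\end{abstract}

\section{Introduction and the main results}

We work over an algebraically closed field $k$ of any characteristic, with
finite dimensional representations of a finite quiver $Q=(Q_0,Q_1,s,e)$.
The representations on the spaces $k^{d_i}$, $i\in Q_0$, form a vector
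space $\rep_Q(\dd)$, on which $\GL(\dd)=\prod_i\GL_{d_i}(k)$ acts by
$(g\star V)(\alpha)=g_{e(\alpha)}V(\alpha)g_{s(\alpha)}^{-1}$.
Let $\CO_V$ be the orbit of $V$. If $\CO_N\subseteq\ov{\CO}_M$, one says
that $M$ degenerates to $N$, and we put
$\codim(M,N)=\dim\CO_M-\dim\CO_N$.

Two pointed varieties have the same type of singularity if a third one
maps to both by smooth morphisms respecting the base points \cite{Hes}.
The type of $(X,x)$ is written $\Sing(X,x)$, that of a regular point is
written $\Reg$, and $\Sing(M,N)$ abbreviates $\Sing(\ov{\CO}_M,N)$.
For $r\geq 1$ consider the surfaces
$$
\CA_r=\{(x,y,z)\in k^3;\;x^r=yz\},\qquad
\CC_r=\{(a^r,a^{r-1}b,\ldots,b^r);\;a,b\in k\},
$$
and set $\BA_r=\Sing(\CA_{r+1},0)$ and $\BC_r=\Sing(\CC_r,0)$. In
particular $\BC_1=\Reg$.

Orbit closures are regular along orbits of codimension one
\cite{Zcodim1}, and for Dynkin quivers also along those of codimension two
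\cite{Zcodim2}. For the Kronecker quiver, Bender and Bongartz \cite{BB}
found both series $\BA_r$ and $\BC_r$. Our purpose is to reprove the
following two theorems of Zwara \cite{Z}. Oriented cycles, including the
loop, count as extended Dynkin quivers and are called cyclic.

\begin{thm}\label{main}
Suppose that $Q$ is an extended Dynkin quiver and that $M$ degenerates to
$N$ with $\codim(M,N)=2$. Then $\Sing(M,N)$ is one of the types $\BA_r$,
$\BC_r$, $r\geq 1$.
\end{thm}

\begin{thm}\label{main2}
If moreover $N$ is regular, as is always the case for a cyclic quiver,
then $\Sing(M,N)$ is $\Reg$ or one of the types $\BA_r$, $r\geq1$.
\end{thm}

The proof in \cite{Z} builds on several substantial theorems: cancellation
of common summands and reduction to at most two summands of $N$
\cite{Zcodim2}, the description of minimal degenerations by extensions
\cite{Zext}, and a criterion for the type $\BC_r$, which is the main
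result of \cite{Zrat}. It obtains the types $\BA_r$ by passing to cyclic
quivers through \cite{Zsmo}, and then to nilpotent matrices by repeated
removal of socles and tops, where the known answer \cite{KP} applies.

None of these results is used here. Besides basic algebraic geometry and
homological algebra, we need only Kronecker's normal form and the classical
description of the representations of $Q$, and we state both where they
are used. We keep $M$ and $N$ as they are and study a surface $S$
transversal to $\CO_N$ in $\ov{\CO}_M$. Either $S$ is swept out by the
kernels of a pencil of linear maps, or its tangent space is at most a
plane, or it carries a $k^*$-action that forces an equation $uv=t^n$.

Some ingredients are borrowed. Slices are a standard tool in the subject;
see \cite{KP}, \cite{Bmin}, and recent work of Bobi\'nski and Zwara
\cite{BZ}. Lemma~\ref{vanish}(1) and its use in bounding tangent spaces
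are due to Zwara (\cite{Zuni}, \cite[Section~3]{Zcodim2}).
Lemma~\ref{sequence} is close to Bongartz's \cite[Thm.~5]{Bmin}.
The intermediate degeneration in Lemma~\ref{bound} and the argument for
Lemma~\ref{tame}(1) follow \cite[Section~4]{Z}, and Lemma~\ref{tame}(2) is
known from \cite{Zext}. The two dimension counts in
Proposition~\ref{cone} occur in \cite{Zrat}, where they are followed by a
separate proof of irreducibility and an analysis of an infinite tower of
pushouts. The simplification lies in replacing those steps by Kronecker's
normal form, and in replacing all the reductions above by the
$k^*$-action.

Section~\ref{slices} treats slices for an arbitrary quiver and gives
criteria for the two series. Section~\ref{extended} adds what is special
to extended Dynkin quivers, and Section~\ref{proofs} deduces the theorems.

\section{Slices for degenerations of quiver representations}
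\label{slices}

Let $M$ degenerate to $N\in\rep_Q(\dd)$, and put $c=\codim(M,N)$. Write
$[X,Y]=\dim_k\Hom(X,Y)$. By semicontinuity, the additive functions
$$
\delta(Y)=[N,Y]-[M,Y],\qquad\delta'(Y)=[Y,N]-[Y,M]
$$
are non-negative. Since $\dim\CO_V=\dim\GL(\dd)-[V,V]$, we have
\begin{equation}\label{codim}
c=[N,N]-[M,M]=\delta(N)+\delta'(M)=\delta'(N)+\delta(M).
\end{equation}
Transposing matrices replaces $Q$ by the opposite quiver, preserves types
of singularities, and exchanges $\delta$ and $\delta'$. We call this
duality.

For representations $X$ and $Y$ put
$$
C^0(X,Y)=\bigoplus_{i\in Q_0}\Hom_k(X(i),Y(i)),\quad
C^1(X,Y)=\bigoplus_{\alpha\in Q_1}\Hom_k(X(s(\alpha)),Y(e(\alpha))).
$$
The map $\partial_{X,Y}:C^0(X,Y)\to C^1(X,Y)$,
$h\mapsto(Y(\alpha)h_{s(\alpha)}-h_{e(\alpha)}X(\alpha))_\alpha$, has
kernel $\Hom(X,Y)$ and cokernel $\Ext^1(X,Y)$. The extension given by
$\xi\in C^1(X,Y)$ has middle term
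$\left[\begin{smallmatrix}Y&\xi\\0&X\end{smallmatrix}\right]$, and
pullbacks and pushouts are obtained by composing $\xi$ with homomorphisms.

Fix a decomposition $N=\bigoplus N_i$ into indecomposables, and call a sum
of some of the $N_i$ a \emph{part} of $N$. Choose a complement
$E(N_i,N_j)$ to $\im\partial_{N_i,N_j}$ in $C^1(N_i,N_j)$. Taking direct
sums, we get for all parts $X$ and $Y$ a complement $E(X,Y)$ to
$\im\partial_{X,Y}$, which we identify with $\Ext^1(X,Y)$. Put
$E=E(N,N)\subseteq\rep_Q(\dd)$, and let $\xi_{X,Y}$ be the block of
$\xi\in E$ that lies in $E(X,Y)$.

The \emph{slice} $S$ of the pair $(M,N)$ is the union of those irreducible
components of
$$
S'=\{\xi\in E;\;N+\xi\in\ov{\CO}_M\}
$$
that contain $0$. Let $\CT\subseteq E$ be its tangent space at $0$, and
let $S^\circ=\{\xi\in S;\;N+\xi\simeq M\}$.

A decomposition $N=U\oplus V$ into parts gives $E=E_+\oplus E_0\oplus E_-$,
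where
$$
E_+=E(V,U),\qquad E_0=E(U,U)\oplus E(V,V),\qquad E_-=E(U,V).
$$
The group $k^*$ acts on these spaces with weights $1$, $0$, $-1$ through
the automorphisms $\lambda 1_U\oplus 1_V$ of $N$. Being connected, it
preserves each component of $S'$.

\begin{lem}\label{slice}
\begin{enumerate}
\item[(1)] All components of $S$ have dimension $c$, and $S^\circ$ is
dense in $S$.
\item[(2)] $\Sing(S,\xi)=\Sing(M,N+\xi)$ for $\xi\in S\cap(E_+\cup E_-)$.
In particular $\Sing(S,0)=\Sing(M,N)$.
\item[(3)] If $0\neq\eta\in E_+$, then $N+\eta$ degenerates to $N$ with
positive codimension.
\end{enumerate}
\end{lem}

\begin{proof}
Consider $\mu:\GL(\dd)\times E\to\rep_Q(\dd)$,
$(g,\xi)\mapsto g\star(N+\xi)$. Its differential at $(1,0)$ is the
surjection $(h,\xi)\mapsto\xi-\partial_{N,N}(h)$, whose kernel has
dimension $[N,N]$. By equivariance, the smooth locus of $\mu$ is
$\GL(\dd)\times E'$ for a $k^*$-stable open neighbourhood $E'$ of $0$.
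Such a neighbourhood contains $E_+\cup E_-$. Base change gives a smooth
morphism
$$
\GL(\dd)\times(S'\cap E')\to\ov{\CO}_M
$$
of relative dimension $[N,N]$; the fibre product is reduced because it is
smooth over a reduced variety. Thus $S'\cap E'$ has pure dimension $c$.
Smooth maps are open, so the preimage of $\CO_M$ is dense. This proves
(1). It also proves (2), since any component of $S'$ meeting $E_+\cup E_-$
contains $0$.

In (3), the $k^*$-action gives the degeneration. The extension
$0\to U\to N+\eta\to V\to 0$ does not split, so $[V,N+\eta]<[V,N]$ and
$N+\eta\not\simeq N$.
\end{proof}

\begin{lem}\label{vanish}
Let $Y$ be a representation with $\delta'(Y)=0$.
\begin{enumerate}
\item[(1)] If $\xi\in\CT$ and $f\in\Hom(Y,N)$, then $\xi f$ represents
zero in $\Ext^1(Y,N)$.
\item[(2)] If $Y$ is a part of $N$, then $\xi_{Y,N}=0$ for all $\xi\in S$.
\end{enumerate}
Dually, if $Y$ is a part with $\delta(Y)=0$, then $\xi_{N,Y}=0$ for all
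$\xi\in S$.
\end{lem}

\begin{proof}
Put $\partial_\xi=\partial_{Y,N+\xi}$, so that
$\partial_\xi(h)=\partial_0(h)+\xi h$. For $\xi\in S$ we have
$[Y,N+\xi]\geq[Y,M]=[Y,N]$, that is, $\rk\partial_\xi\leq\rk\partial_0$.
A tangent vector at $\partial_0$ to the variety of maps of rank at most
$\rk\partial_0$ sends $\Ker\partial_0$ into $\im\partial_0$. This is (1).

For (2), the equality $C^1(Y,N)=\im\partial_\xi+E(Y,N)$ holds at $\xi=0$,
hence near $0$. For $\xi\in S$ near $0$ the sum is direct, by the bound on
the rank. If $\iota:Y\to N$ is the inclusion, then
$\xi_{Y,N}=\partial_\xi(\iota)$ belongs to both summands and so vanishes.
Finally, a neighbourhood of $0$ is dense in $S$.
\end{proof}

If $c>0$, then $S\neq\{0\}$, and the lemma gives $\delta(N)\geq1$ and
$\delta'(N)\geq 1$. With \eqref{codim} this shows that
\begin{equation}\label{one}
c=1\quad\Longrightarrow\quad\delta(N)=\delta'(N)=1,\quad
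\delta(M)=\delta'(M)=0.
\end{equation}

For the first criterion we recall Kronecker's theorem
\cite[Ch.~XII]{Gan}. A pair $(\varphi,\psi)$ of linear maps between two
finite dimensional spaces is a direct sum of pairs of two kinds. For the
first kind, $b\varphi-a\psi$ is injective for all but finitely many
$(a:b)\in\mathbb P^1$. The second kind consists of the two maps
$k^{r+1}\to k^r$, $r\geq0$, that delete the last and the first coordinate,
respectively. There the kernel of $b\varphi-a\psi$ is spanned by
$(a^r,a^{r-1}b,\ldots,b^r)$.

\begin{prop}\label{cone}
Assume that $c=2$, $N=U\oplus V$, $S\subseteq E(V,U)$ and
$\delta'(V)=\delta(M)=1$. Then $(S,0)\simeq(\CC_r,0)$ for some $r\geq1$.
\end{prop}

\begin{proof}
Each $\xi\in S^\circ$ is the nonzero class of an exact sequence
$$
0\to U\xrightarrow{f}M\to V\to0.
$$
Apply $\Hom(V,-)$. The kernel of $f_*:\Ext^1(V,U)\to\Ext^1(V,M)$ is
$\xi\End(V)$, and its dimension is $[V,V]-[V,M]+[V,U]=\delta'(V)=1$. Hence
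\begin{equation}\label{kernel}
\Ker f_*=\xi\End(V)=k\xi.
\end{equation}
Apply $\Hom(-,M)$. The connecting map $\Hom(U,M)\to\Ext^1(V,M)$,
$h\mapsto h_*\xi$, has rank $[U,M]-[M,M]+[V,M]=\delta(M)=1$. By density,
$h_*\zeta$ and $h'_*\zeta$ are linearly dependent for all $\zeta\in S$ and
$h,h'\in\Hom(U,M)$.

Let $D$ and $D'$ be components of $S$, possibly equal. They are surfaces,
so we can choose non-proportional $\xi\in D\cap S^\circ$ and
$\xi'\in D'\cap S^\circ$. Let $f$ and $f'$ be the corresponding
monomorphisms, and put $\varphi=f_*$, $\psi=f'_*$. By the preceding
paragraph,
$$
S\subseteq\bigcup_{(a:b)\in\mathbb P^1}\Ker(b\varphi-a\psi).
$$
As $\Ker\varphi$ is a line, $(\varphi,\psi)$ has at most one summand of
the second kind. So the right hand side is the union of finitely many of
the kernels and a set $\CC$, which is $\{0\}$, a line, or a linearly
embedded copy of some $\CC_r$.

By \eqref{kernel}, $\varphi(\xi)=0$ and $\psi(\xi)\neq0$. Thus the only
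kernel containing $\xi$ is the line $\Ker\varphi$, and no kernel contains
the surface $D$. Since $D$ is irreducible, it lies in $\CC$, whence
$D=\CC\simeq\CC_r$. By symmetry $D'=\CC$ as well. Therefore $S=\CC$.
\end{proof}

For the second criterion, fix $N=U\oplus V$ and grade
$A=k[S]=\bigoplus_{n\in\mathbb Z}A_n$ by placing the coordinates on $E_+$,
$E_0$, $E_-$ in degrees $1$, $0$, $-1$. For $n>0$, the $A_0$-module
$A_{\pm n}$ is generated by the monomials of degree $n$ in the coordinates
on $E_\pm$. Let $\mm\subset A_0$ be the ideal of functions vanishing at
$0$. Its zero set in $S$ is $S\cap(E_+\cup E_-)$. Since all components of
$S$ contain $0$, the elements of $A_0\setminus\mm$ are not zero divisors
in $A$. Inverting them, we get a graded ring $R\supseteq A$ in which $R_0$
is Noetherian and local.

\begin{lem}\label{null}
If $S\not\subseteq E_0\oplus E_-$, then $S\cap E_+\neq\{0\}$. The same
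holds with the signs exchanged.
\end{lem}

\begin{proof}
If $S\cap E_+=\{0\}$, the coordinates on $E_+$ vanish on the zero set of
$\mm$. By the Nullstellensatz $A_n=\mm A_n$ for large $n$, and then
$R_n=0$ by Nakayama's lemma. As $A$ is reduced, the coordinates on $E_+$
vanish on $S$.
\end{proof}

\begin{prop}\label{klein}
Assume that $c=2$ and that
\begin{enumerate}
\item[(a)] $\dim(\CT\cap E_+)\leq1$ and $\dim(\CT\cap E_-)\leq1$;
\item[(b)] no component of $S$ lies in $E_0\oplus E_-$;
\item[(c)] $S$ is regular at the nonzero points of $S\cap E_+$.
\end{enumerate}
Then $\Sing(S,0)$ is $\Reg$ or $\BA_r$ for some $r\geq 1$.
\end{prop}

\begin{proof}
For $n\geq 1$ we have $A_{n+1}A_{-n}=A_1A_nA_{-n}\subseteq\mm A_1$. So the
degree one part of the cotangent space at $0$ is $A_1/\mm A_1$, and
similarly in degree $-1$. By (a) and Nakayama's lemma, $R_1=R_0u$ and
$R_{-1}=R_0v$ for some $u$ and $v$. Hence $R=R_0[u,v]$, with
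$uv\in\mm R_0$. By (b), $u$ vanishes on no component of $S$ and so is not
a zero divisor. Consequently $R$ embeds in the ring of Laurent polynomials
$R[u^{-1}]=R_0[u,u^{-1}]$.

Lemma~\ref{null} provides a nonzero point $\eta\in S\cap E_+$. Functions
in $A_0$ take the same value at $\eta$ as at $0$, and $u(\eta)\neq0$. Thus
the local ring of $S$ at $\eta$ is the localization of $R_0[u,u^{-1}]$ at
$(\mm,u-u(\eta))$. Its dimension and its embedding dimension both exceed
those of $R_0$ by one. By (c), $R_0$ is therefore a discrete valuation
ring. Let $t$ be a uniformizer. Then $t$, $u$, $v$ generate the maximal
ideal of $\CO_{S,0}$.

If $v=0$, the surface $S$ is regular at $0$. Otherwise we multiply $v$ by
a unit of $R_0$ to get $uv=t^n$ with $n\geq1$. This gives a surjection
$$
k[[x,y,z]]/(x^n-yz)\to\widehat{\CO}_{S,0}
$$
from a two-dimensional domain onto a two-dimensional ring, which must be
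an isomorphism. So $(t,u,v)$ maps a neighbourhood of $0$ in $S$ to $\CA_n$
and is \'etale at $0$. The type is $\Reg$ if $n=1$ and $\BA_{n-1}$ if
$n\geq2$.
\end{proof}

\section{Slices for extended Dynkin quivers}
\label{extended}

From here on $Q$ is an extended Dynkin quiver. We use the following
classical facts; see \cite[(3.6)]{Rin} for quivers without oriented
cycles. For a cyclic quiver the defect is zero, and the tubes correspond
to the eigenvalues of the composite around the cycle.
\begin{enumerate}
\item[(T1)] There is a linear function $\defect$ of the dimension vector,
the defect, which is negative, zero and positive on the preprojective,
regular and preinjective indecomposables, respectively.
\item[(T2)] The category of regular representations is a direct sum of
\emph{tubes}. A tube is an exact abelian subcategory, closed under
extensions and equivalent to the category of nilpotent representations of
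a cyclic quiver. It has finitely many isomorphism classes in each
dimension. Its indecomposables are uniserial in the tube, and are
determined by their dimension and their socle in the tube.
\item[(T3)] Let $X$ be an indecomposable outside a tube $\CR$, and let
$Y\in\CR$. Then $[X,Y]>0$ implies $\defect X<0$, and $[Y,X]>0$ implies
$\defect X>0$.
\item[(T4)] Indecomposables $X$ and $Y$ with $\Ext^1(X,Y)\neq0$ and
$\Ext^1(Y,X)\neq0$ lie in one tube.
\end{enumerate}

\begin{lem}\label{tame}
Let $L$ be a representation and $\CR$ a tube.
\begin{enumerate}
\item[(1)] If $L$ degenerates to some $L'\in\CR$, then $L\in\CR$.
\item[(2)] If $L$ degenerates to an indecomposable $V$, then $L\simeq V$.
\item[(3)] If $L\in\CR$ and $L'\subseteq L$ has defect zero, then $L'$ and
$L/L'$ lie in $\CR$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An indecomposable summand $X$ of $L$ satisfies $[X,L']\geq[X,L]>0$ and
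$[L',X]\geq[L,X]>0$. So $X\in\CR$ by (T3).

(2) If $\Ext^1(V,V)=0$, then $\CO_V$ is open and the claim is clear.
Otherwise $V$ lies in a tube by (T4), and $L$ lies in the same tube by
(1). The inequalities $[Y,L]\leq[Y,V]$, for the simple objects $Y$ of the
tube, show that $L$ has the same simple socle as $V$. Hence $L\simeq V$ by
(T2).

(3) By (T3), each indecomposable summand of $L'$ lies in $\CR$ or has
negative defect. As the defects add up to zero, $L'\in\CR$. Then
$L/L'\in\CR$ by (T2).
\end{proof}

We return to the pair $(M,N)$ and its slice. For a part $V$ of $N$ and
$\xi\in E$, write $V_\xi=V+\xi_{V,V}$.

\begin{lem}\label{rigid}
Let $V$ be an indecomposable part of $N$ and $D$ a component of $S$. If
the representations $V_\xi$, $\xi\in D\cap S^\circ$, fall into finitely
many isomorphism classes, then $\xi_{V,V}=0$ for all $\xi\in D$. This
applies in particular if $N=U\oplus V$ and $D\subseteq E_0$, and then $V$
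is isomorphic to a direct summand of $M$.
\end{lem}

\begin{proof}
One class, say that of $L$, occurs on a dense subset of $D$. So
$V_\xi\in\ov{\CO}_L$ for all $\xi\in D$. Taking $\xi=0$, we get
$L\simeq V$ by Lemma~\ref{tame}(2). The image of $D$ in $E(V,V)$ is
irreducible and contains $0$, so it lies in the slice of the pair $(V,V)$.
That slice is $\{0\}$ by Lemma~\ref{slice}(1).

If $D\subseteq E_0$, then $M\simeq U_\xi\oplus V_\xi$ for
$\xi\in D\cap S^\circ$, and $M$ has only finitely many direct summands up
to isomorphism.
\end{proof}

\begin{lem}\label{sequence}
Assume that $\delta(N)=\delta'(N)=1$. Then $S\subseteq E(N_i,N_j)$ for
some $i\neq j$ with $\delta'(N_i)=1$. In particular, if $V=N_i$ and
$N=U\oplus V$, then $\delta'(U)=0$, $S\subseteq E(V,U)$, and there is an
exact sequence $0\to U\to M\to V\to0$.
\end{lem}

\begin{proof}
There is exactly one $i$ with $\delta'(N_i)\neq0$ and exactly one $j$ with
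$\delta(N_j)\neq0$. Lemma~\ref{vanish} gives $S\subseteq E(N_i,N_j)$. If
$i=j$, then $S=\{0\}$ by Lemma~\ref{rigid}, whereas $c\geq\delta(N)=1$.
Any point of $S^\circ$ yields the exact sequence.
\end{proof}

\begin{lem}\label{bound}
Assume that $c\leq2$, $N=U\oplus V$ and $S\cap E(V,U)\neq\{0\}$. Let $Y$
be a part of $N$.
\begin{enumerate}
\item[(1)] If $\delta'(M)=0$, then $\dim(\CT\cap E(V,Y))\leq\delta(Y)$.
\item[(2)] If $\delta(M)=0$, then $\dim(\CT\cap E(Y,U))\leq\delta'(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By duality it is enough to prove (1). Take $0\neq\eta\in S\cap E(V,U)$ and
put $W=N+\eta$. We first construct an exact sequence
$$
0\to Z\to Z\oplus M\to W\to0\qquad\text{with}\qquad\delta'(Z)=0.
$$
If $W\simeq M$, take $Z=0$. Otherwise $\codim(M,W)=\codim(W,N)=1$ by
Lemma~\ref{slice}(3). Apply \eqref{one} and Lemma~\ref{sequence} to the
pair $(M,W)$. We get $W\simeq Z\oplus Z'$ with $[Z,M]=[Z,W]$, and an exact
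sequence $0\to Z\to M\to Z'\to0$. Adding the identity of $Z$ to its second
map gives a sequence of the required shape. By \eqref{one} for the pair
$(W,N)$ we have $[W,N]=[W,W]$, and hence $[Z,N]=[Z,W]$ for the summand
$Z$. Thus $\delta'(Z)=0$.

Let $p$ be the composite of the epimorphisms $Z\oplus M\to W\to V$. Its
kernel $K$ is an extension of $U$ by $Z$, so $[K,Y]\leq[Z,Y]+[U,Y]$. Since
$\delta'(Z\oplus M)=0$, Lemma~\ref{vanish}(1) places $\CT\cap E(V,Y)$ in
the kernel of $p^*:\Ext^1(V,Y)\to\Ext^1(Z\oplus M,Y)$. By the long exact
sequence, this kernel has dimension
$$
[K,Y]-[Z\oplus M,Y]+[V,Y]\leq[U,Y]+[V,Y]-[M,Y]=\delta(Y).\qedhere
$$
\end{proof}

In passing we recover the case of \cite{Zcodim1} that we need.

\begin{cor}\label{regular}
If $c\leq1$, then $\Sing(M,N)=\Reg$.
\end{cor}

\begin{proof}
The case $c=0$ is clear. If $c=1$, then \eqref{one} and
Lemma~\ref{sequence} give $S\subseteq E(V,U)$, and Lemma~\ref{bound}(1)
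with $Y=N$ gives $\dim\CT\leq1=\dim S$.
\end{proof}

\section{Proof of the main results}
\label{proofs}

Let $c=2$. Each of $\delta(N)$ and $\delta'(N)$ is then $1$ or $2$. By
Lemma~\ref{slice}(2), we have to determine $\Sing(S,0)$.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Case 1: $\delta(N)=\delta'(N)=1$.}
Here $\delta(M)=1$ by \eqref{codim}. Lemma~\ref{sequence} and
Proposition~\ref{cone} show that the type is $\BC_r$.

\medskip
Outside Case~1 we may assume by duality that $\delta(N)=2$, so that
$\delta'(M)=0$. Choose an indecomposable part $V$ with $\delta'(V)>0$ and
write $N=U\oplus V$. As $\delta'(M)=0$, the representation $V$ is not a
direct summand of $M$. By Lemma~\ref{rigid},
\begin{equation}\label{moves}
\text{no component of $S$ lies in $E_0$.}
\end{equation}

\emph{Case 2: $\delta'(U)=0$.}
Lemma~\ref{vanish}(2) gives $S\subseteq E(V,N)\subseteq E_+\oplus E_0$.
Then $S\cap E_+\neq\{0\}$ by \eqref{moves} and Lemma~\ref{null}.
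Lemma~\ref{bound}(1) with $Y=N$ yields $\dim\CT\leq\delta(N)=2$, so the
type is $\Reg=\BC_1$.

\medskip
\emph{Case 3: $\delta'(U)>0$.}
Now $\delta'(U)=\delta'(V)=1$ and $\delta(M)=0$. We check the hypotheses
of Proposition~\ref{klein}, which will complete the proof.

If $\CT\cap E_+\neq0$, then $S\not\subseteq E_0\oplus E_-$, so
$S\cap E_+\neq\{0\}$ by Lemma~\ref{null}. Lemma~\ref{bound}(2) then gives
$\dim(\CT\cap E_+)\leq\delta'(V)=1$. Exchanging $U$ and $V$ in this
argument, we get $\dim(\CT\cap E_-)\leq\delta'(U)=1$. This is (a).

If $0\neq\eta\in S\cap E_+$, then $\codim(M,N+\eta)\leq1$ by
Lemma~\ref{slice}(3). So (c) follows from Corollary~\ref{regular} and
Lemma~\ref{slice}(2).

It remains to arrange (b). Write $N=V\oplus V'\oplus X$, where $V'$ is an
indecomposable part with $\delta'(V')=1$, and $\delta'(X)=0$. The blocks
$\xi_{X,N}$ vanish on $S$ by Lemma~\ref{vanish}. If $\xi_{V',V}$ also
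vanishes on $S$, then $S\subseteq E_+\oplus E_0$, and (b) is
\eqref{moves}. If $\xi_{V,V'}$ vanishes on $S$, we choose $V'$ in place of
$V$ from the start and argue in the same way.

Suppose that neither block vanishes on $S$. By (T4), $V$ and $V'$ lie in
one tube $\CR$. By Lemma~\ref{vanish}, $\delta(V)$ and $\delta(V')$ are
positive. Hence $\delta(X)=0$, and the blocks $\xi_{N,X}$ vanish on $S$
too. Thus
$$
N+\xi=(V\oplus V')_\xi\oplus X\qquad\text{for all }\xi\in S.
$$
By the Krull--Schmidt theorem, the representations $(V\oplus V')_\xi$ with
$\xi\in S^\circ$ are all isomorphic to a single $L$. Since $S^\circ$ is
dense, $L$ degenerates to $V\oplus V'$, and so $L\in\CR$ by
Lemma~\ref{tame}(1).

Assume that some component $D$ of $S$ lies in $E_0\oplus E_-$. Each
$\xi\in D\cap S^\circ$ gives an exact sequence
$$
0\to V_\xi\to L\to V'_\xi\to0,
$$
in which $\defect V_\xi=\defect V=0$. By Lemma~\ref{tame}(3) the end terms
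lie in $\CR$, so they fall into finitely many isomorphism classes.
Lemma~\ref{rigid}, applied to $V$ and to $V'$, shows that
$D\subseteq E_-$. But then $\dim(\CT\cap E_-)\geq\dim D=2$, contrary to
(a). This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Cases 2 and 3 give only $\Reg$ and $\BA_r$, so it suffices to exclude
Case~1 for regular $N$. In that case $S\subseteq\Ext^1(V,N_j)$ with
$V=N_i$, by Lemma~\ref{sequence}, and $V$ and $N_j$ lie in one tube. By
\eqref{kernel}, $S^\circ$ is contained in the socle of the
$\End(V)$-module $\Ext^1(V,N_j)$.

The Auslander--Reiten formula in the tube identifies this module with the
dual of $\Hom(\tau^{-1}N_j,V)$. Both $\tau^{-1}N_j$ and $V$ are uniserial
nilpotent representations of a cyclic quiver under the equivalence in
(T2), so $\Hom(\tau^{-1}N_j,V)$ is generated over $\End(V)$ by one map,
namely any map with the largest possible image. The socle of the dual is
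therefore at most a line, and cannot contain a dense subset of the surface
$S$.
\end{proof}

\end{document}
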